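\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{extended}{Theorem \ref{tm:main} Extended}
\numberwithin{equation}{section}

\newcommand{\bE}{\mathbb{E}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dint}{\mathrm{d}}

\title{\textbf{Exact concentration rates for Poisson $U$-statistics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
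Let $F_m$ be a $U$-statistic of order $m$ of a Poisson process with intensity measure $\gamma\Lambda$. Bonnet and Gusakova bounded the tails of $F_m$ under an integral condition on the kernel, which involves a parameter $q\in[0,1]$. Under the same condition we prove a Bennett-type inequality, valid for all $\gamma$ and $t$, whose exponent is optimal including the constant. For $q<1$ we also find the exact rate for each individual kernel. If the kernel is non-negative, then
\[
-\log\bP(F_m-\bE F_m\ge t)=(1+o(1))\,\gamma J(t/\gamma^m)
\]
whenever the right hand side tends to infinity and $\gamma$ stays away from zero, where $J$ is the value of an entropy minimisation problem. This one formula covers the Gaussian range, the large deviation range and the far tail. A version for quantiles holds for signed and degenerate kernels. For $q=1$ the formula is false in every order.
\end{abstract}

\tableofcontents

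\section{Introduction}

\paragraph{Purpose of the article:}
Consider a Poisson process $\eta$ on a measurable space $\bX$ with intensity measure $\gamma\Lambda$, $\gamma>0$, a symmetric kernel $f\in L^1(\Lambda^m)$, and the Poisson $U$-statistic
\[
F_m=F_m(\eta)=\int f\,\dint\eta^{(m)},
\]
where $\eta^{(m)}$ is the $m$-th factorial measure of $\eta$. Bonnet and Gusakova \cite{BG} introduced an assumption \eqref{A1} with parameters $\beta_0,\beta_1,\beta_2$ and $q\in[0,1]$, which we recall in Section \ref{sec:prelim}. It covers bounded kernels on spaces of finite measure, local $U$-statistics and some unbounded kernels. Their main theorem says that under \eqref{A1}, for $\gamma\beta_1\ge 8m\beta_0$,
\begin{equation}\label{eq:BG}
\bP(|F_m-\bE F_m|\ge t)\le 2\exp\Big(-c\,\gamma\beta_1\min\big(v^2,\ v^{\frac1m}(1+\log_+v)^{1-q}\big)\Big),\qquad v=\frac{t}{\beta_2(\gamma\beta_1)^m}.
\end{equation}
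Their constant $c$ is at most $2^{-17m-4}(\beta_0m)^{-2m-3}$, and it vanishes for degenerate kernels. We study two questions. What is the best exponent that \eqref{A1} implies? And what is the true exponent for a given kernel?

\paragraph{Background on concentration bounds and large deviations:}
For $m=1$ and bounded $f$, Bennett's inequality follows from the work of Wu \cite{Wu}. Bounds for higher orders were obtained from logarithmic Sobolev inequalities in \cite{BP,BR} and from cumulants in \cite{ST}. The logarithmic factor in \eqref{eq:BG} is due to \cite{BG}, where it is also shown that the order $t^{1/m}\log t$ is correct for a large class of non-negative kernels with $q=0$. Later Adamczak and Kutek \cite{AK} proved multilevel inequalities for bounded kernels in terms of partition norms, with unspecified constants depending on $m$.

Exact exponents are known in more restricted situations. For a fixed non-degenerate kernel, the moderate deviation principle of Schulte and Th\"ale \cite{ST} reaches deviations of $o(\gamma^{1/(4m-2)})$ standard deviations. Chatterjee and Harel \cite{CH} treat the number of edges of a random geometric graph. For $U$-statistics of i.i.d.\ samples, large and moderate deviation principles are proved in \cite{ES02,ES03,LW} under exponential moment conditions on the kernel. Assumption \eqref{A1} does not provide such moments when $mq>1$, and it allows $\Lambda(\bX)=\infty$. Entropy minimisation over product measures, known as the mean-field approximation, is the central theme of the theory of nonlinear large deviations \cite{CD}, where it is justified by complexity bounds for the gradient.

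\paragraph{Description of the results:}
Throughout we put $\lambda:=\gamma\beta_1$. For $\theta,u\ge0$ define
\[
\psi_q(\theta):=\sum_{j\ge2}\frac{\theta^j}{(j!)^{1-q}},\qquad
\psi_q^*(u):=\sup_{\theta\ge0}\big(\theta u-\psi_q(\theta)\big),\qquad
I_q(\gamma,t):=\lambda\,\psi_q^*\Big(\Big(1+\frac{t}{\beta_2\lambda^m}\Big)^{\frac1m}-1\Big).
\]
Thus $\psi_0^*(u)=(1+u)\log(1+u)-u$ is Bennett's function, and $\psi_1^*(u)=(\sqrt{1+u}-1)^2$. By a \emph{tilt} we mean a bounded measurable function $\varphi\colon\bX\to[0,\infty)$. We set
\[
\cH(\varphi):=\int(\varphi\log\varphi-\varphi+1)\,\dint\Lambda,\qquad
\Delta_f(\varphi):=\int f\,(\varphi^{\otimes m}-1)\,\dint\Lambda^m,
\]
\[
J(u):=\inf\{\cH(\varphi)\colon \varphi\text{ is a tilt},\ \Delta_f(\varphi)\ge u\}.
\]
Replacing $\gamma\Lambda$ by $\gamma\varphi\Lambda$ shifts the mean of $F_m$ by $\gamma^m\Delta_f(\varphi)$, at an entropy cost of $\gamma\cH(\varphi)$.

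\begin{theorem}[Main result, simplified version]\label{tm:main}
Let $f\neq0$ satisfy \eqref{A1} with $q\in[0,1]$.
\begin{itemize}
\item[(a)] For all $\gamma>0$ and $t\ge0$,
\[
\bP(|F_m-\bE F_m|\ge t)\le 2\beta_0e^{2m}\exp(-I_q(\gamma,t)).
\]
For each choice of $m,q,\beta_0,\beta_1,\beta_2$ there is a kernel satisfying \eqref{A1} for which $-\log\bP(F_m-\bE F_m\ge t)\sim I_q(\gamma,t)$ as $I_q(\gamma,t)\to\infty$, uniformly in $\lambda\ge1$.
\item[(b)] If $q<1$ and $f\ge0$, then
\[
-\log\bP(F_m-\bE F_m\ge t)\sim\gamma J(t/\gamma^m)\qquad\text{as }\gamma J(t/\gamma^m)\to\infty,\text{ uniformly in }\lambda\ge1.
\]
\item[(c)] For $q=1$ and every $m\ge1$ there is a non-negative kernel satisfying \eqref{A1} for which the conclusion of (b) fails.
\end{itemize}
\end{theorem}

Part (a) implies \eqref{eq:BG} for all $\gamma>0$ and all kernels, with $1/c$ of order $m^2(m+\log\beta_0)$. Part (b) imposes no further relation between $t$ and $\gamma$; in particular $\gamma$ may be fixed. The extended version in Section \ref{sec:summary} has polynomial error terms and includes signed and degenerate kernels. For $q=1$ we determine the rate of an individual kernel only in the Gaussian range.

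The proof of (a) sharpens the moment method of \cite{BG}. For (b) we show that, if $q<1$, a very sparse thinning of $\eta$ still determines $F_m$ approximately, even after conditioning on a rare event. We then split $\eta$ into many such thinnings and make them nearly independent by revealing a few of them. This last device is the information-theoretic proof of the finite de Finetti theorem, see \cite{BGK} and the references there. It was used for mean-field approximation of spin systems in \cite{JKR}.

\paragraph{Structure of the paper:}
Section \ref{sec:prelim} fixes notation and collects standard facts. The Bennett-type inequality is proved in Section \ref{sec:moments}, and the matching bounds for individual kernels in Section \ref{sec:entropy}. Section \ref{sec:summary} completes the proof of Theorem \ref{tm:main}, evaluates the rate in two regimes and compares it with earlier work. Section \ref{sec:hyperplanes} contains an application to Poisson hyperplanes.

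\section{Poisson \texorpdfstring{$U$}{U}-statistics}\label{sec:prelim}

\subsection{Notation and basic properties}

We take $\Lambda$ to be $\sigma$-finite. This includes the $s$-finite setting of \cite{BG}. Indeed, an $s$-finite measure has a $(0,\infty]$-valued density with respect to a finite measure, and an integrable kernel vanishes at almost every tuple having an entry at which this density is infinite. All Poisson processes are realised as countable sums of Dirac measures \cite[Corollary 3.7]{LP}.

The symbol $\bE F_m$ always stands for the number $\gamma^m\int f\,\dint\Lambda^m$, also after a change of the probability measure. For $1\le k\le m$ let
\[
f_k(x_1,\ldots,x_k):=\binom mk\int f(x_1,\ldots,x_k,y)\,\Lambda^{m-k}(\dint y).
\]
The variance of $F_m$ equals $\sum_{k=1}^m\gamma^{2m-k}k!\|f_k\|^2_{L^2(\Lambda^k)}$ \cite[Proposition 12.12]{LP}, and
\begin{equation}\label{eq:expansion}
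\Delta_f(1+w)=\sum_{k=1}^m\int f_k\,w^{\otimes k}\,\dint\Lambda^k.
\end{equation}
We assume that $f$ is not zero almost everywhere. The \emph{rank} $r$ of $f$ is the smallest $k\ge1$ with $f_k\ne0$. For $0\le k\le n$ and $p>0$ we put
\[
T_{n,k}(\lambda,p):=p^{k/2}(\lambda+p)^{n-k/2},\qquad T:=T_{m,r},\qquad \widetilde T:=T_{m-1,r-1}.
\]
The function $T_{n,k}$ is non-decreasing in both arguments and homogeneous of degree $n$. Moreover $T(\lambda,p)=\sqrt{p(\lambda+p)}\,\widetilde T(\lambda,p)$. We write $\|\cdot\|_p$ for the $L^p$-norm of a random variable.

\subsection{Partitions, moments and the assumption}

Let $[n]:=\{1,\ldots,n\}$, and view $[\ell]\times[n]$ as an array with $\ell$ rows. An element of the array is \emph{linked} by a partition $\sigma$ if its block has at least two elements. Let $\Pi_k(n;\ell)$ be the set of partitions in which every block meets every row at most once and every row has at least $k$ linked elements. For $\sigma\in\Pi_0(m;\ell)$ let $(f^{\otimes\ell})_\sigma$ be the tensor power of $f$ with the variables in each block identified, and put
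\[
\cI(\sigma):=\int(f^{\otimes\ell})_\sigma\,\dint\Lambda^{|\sigma|}.
\]
In this notation the assumption of \cite{BG} reads as follows. There are $\beta_0\ge1$, $\beta_1,\beta_2>0$ and $q\in[0,1]$ such that, for all $\ell\ge2$ and $\sigma\in\Pi_1(m;\ell)$, the integral $\cI(\sigma)$ converges absolutely and
\begin{equation}\label{A1}\tag{A1}
|\cI(\sigma)|\le\beta_0\beta_2^\ell\prod_{B\in\sigma}\beta_1(|B|!)^q.
\end{equation}
If some row has $k$ linked elements with $1\le k<r$, then $\cI(\sigma)=0$, as one sees by integrating first over the other variables of that row. Hence the moment formula \cite[Proposition 12.13]{LP} takes the form
\begin{equation}\label{eq:diagram}
\bE(F_m-\bE F_m)^\ell=\sum_{\sigma\in\Pi_1(m;\ell)}\gamma^{|\sigma|}\cI(\sigma)=\sum_{\sigma\in\Pi_r(m;\ell)}\gamma^{|\sigma|}\cI(\sigma).
\end{equation}

\emph{Conventions.} Assumption \eqref{A1} is in force from now on. In Sections \ref{sec:moments} and \ref{sec:entropy} we normalise $\beta_2=1$ by passing to $f/\beta_2$. There, $C,C_1,C_2,\ldots$ denote constants depending only on $m$, $q$ and $\beta_0$, and $C$ may change from line to line.

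\subsection{Relative entropy}

For probability measures $Q\ll P$ let $H(Q|P):=\bE_Q\log(\dint Q/\dint P)$. For events $A$ and $Q$-integrable functions $V$ we have
\begin{align}
\bE_QV&\le H(Q|P)+\log\bE_Pe^V,\label{eq:DV}\\
Q(A)\log\frac1{P(A)}&\le H(Q|P)+1,\label{eq:event}\\
P(A)&\le2Q(A)+2H(Q|P).\label{eq:hellinger}
\end{align}
The first inequality is the Gibbs variational principle, and the second follows from it with $V=\mathbf 1_A\log(1/P(A))$. For the third, $\sqrt{P(A)}-\sqrt{Q(A)}$ is at most the $L^2$-distance between the square roots of the densities, and the square of this distance is at most $H(Q|P)$.

Let $P_\gamma$ be the law of the Poisson process with intensity measure $\gamma\Lambda$. Suppose that $\varphi\ge0$, $\Lambda(\varphi\ne1)<\infty$ and $\cH(\varphi)<\infty$. Then the law $P^\varphi_\gamma$ of the Poisson process with intensity measure $\gamma\varphi\Lambda$ satisfies
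\begin{equation}\label{eq:girsanov}
\frac{\dint P_\gamma^\varphi}{\dint P_\gamma}(\xi)=e^{-\gamma\int(\varphi-1)\dint\Lambda}\prod_{x\in\xi}\varphi(x),\qquad H(P_\gamma^\varphi|P_\gamma)=\gamma\cH(\varphi).
\end{equation}
We also need the standard fact that Poisson processes minimise the entropy for a given intensity measure.

\begin{lemma}\label{lem:intensity}
If a probability measure $\pi$ has a bounded density $G$ with respect to $P_\gamma$, then its intensity measure is $\gamma\varphi\Lambda$ for a tilt $\varphi$ with $\gamma\cH(\varphi)\le H(\pi|P_\gamma)$.
\end{lemma}

\begin{proof}
By the Mecke equation we can take $\varphi(x)=\bE G(\eta+\delta_x)$. Let $\bX_n\uparrow\bX$ have finite measure and put $v_n=\mathbf 1_{\bX_n}\log\max(\varphi,1/n)$. Then \eqref{eq:DV} with $V(\xi)=\int v_n\,\dint\xi$ gives $\gamma\int(v_n\varphi-e^{v_n}+1)\,\dint\Lambda\le H(\pi|P_\gamma)$. The integrands are non-negative and converge to $\varphi\log\varphi-\varphi+1$, so Fatou's lemma applies.
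\end{proof}

\section{Concentration via comparison of centred moments}\label{sec:moments}

\subsection{Bounds on the moments}

There is a positive random variable $\zeta_q$ with $\bE\zeta_q^j=(j!)^q$ for all $j\in\bN$, see \cite{Berg}. Indeed, the logarithm of a standard exponential variable is infinitely divisible, and $\zeta_q$ is the exponential of the associated L\'evy process at time $q$. Let $Z=Z_{q,\lambda}$ be the centred sum of a Poisson$(\lambda)$ number of independent copies of $\zeta_q$. Its cumulants of order $j\ge2$ are $\lambda(j!)^q$, and therefore
\begin{equation}\label{eq:Z}
\bE e^{\theta|Z|}\le2e^{\lambda\psi_q(\theta)}\quad(\theta\ge0),\qquad \|Z\|_p\le3\sqrt{p(\lambda+p)}\quad(p\ge1).
\end{equation}
For the second bound, use $y^p\le(p/(e\theta))^pe^{\theta y}$ with $\theta=\frac12\sqrt{p/(\lambda+p)}$, and note that $\lambda\psi_q(\theta)\le2\lambda\theta^2\le p/2$.

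Put $S_{n,k}(z):=\sum_{j=k}^n\binom nj\lambda^{n-j}z^j$. We expand $S_{n,k}(Z)^\ell$ by choosing a subset of size at least $k$ in each row of $[\ell]\times[n]$, and express the moments of $Z$ by its cumulants. This gives
\begin{equation}\label{eq:model}
\bE S_{n,k}(Z)^\ell=\sum_\sigma\prod_{B\in\sigma}\lambda(|B|!)^q,
\end{equation}
where $\sigma$ runs over \emph{all} partitions of $[\ell]\times[n]$ with at least $k$ linked elements in each row. These include the members of $\Pi_k(n;\ell)$. By \eqref{eq:Z} and the triangle inequality,
\begin{equation}\label{eq:S}
\|S_{n,k}(Z)\|_\ell\le C\,T_{n,k}(\lambda,\ell),\qquad 0\le k\le n\le m.
\end{equation}

\begin{lemma}[Moment bounds]\label{lem:moments}
For every $\gamma>0$ the following holds.
\begin{itemize}
\item[(a)] $\bE(F_m-\bE F_m)^\ell\le\beta_0\,\bE\big((\lambda+Z)^m-\lambda^m\big)^\ell$ for all integers $\ell\ge2$.
\item[(b)] $\|F_m-\bE F_m\|_p\le C\,T(\lambda,p)$ for all real $p\ge1$.
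\item[(c)] Let $\eta'$ have law $P_{\rho\gamma}$ with $\rho\le1$, and let $g(x):=m\int f(x,y)\,\eta'^{(m-1)}(\dint y)$. For even $k\ge2$ and $n\in\bN$,
\[
\Big\|\gamma\int g^k\,\dint\Lambda\Big\|_n\le\lambda(k!)^q\big(C\,\widetilde T(\lambda,kn)\big)^k.
\]
\end{itemize}
\end{lemma}

\begin{proof}
Comparing \eqref{eq:diagram} and \eqref{eq:model} term by term gives (a), and also the bound $\beta_0\bE S_{m,r}(Z)^\ell$. The latter implies (b), by \eqref{eq:S} with an even $\ell\in[p,3p]$.

For (c) put $\ell=kn$. Let $\tau$ be a fixed partition of the first column of $[\ell]\times[m]$ into $n$ blocks of size $k$. We write $(\int g^k\dint\Lambda)^n$ as an integral over $\bX^n$ of a product of $\ell$ sums, sort the terms according to which points coincide, and apply the multivariate Mecke equation. This yields
\[
\bE\Big(\gamma\int g^k\,\dint\Lambda\Big)^n=m^\ell\sum_{\sigma\in\Pi_0(m-1;\ell)}\gamma^n(\rho\gamma)^{|\sigma|}\,\cI(\tau\cup\sigma),
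\]
where $\sigma$ partitions the other $m-1$ columns (for $m=1$ it is empty). Each $\tau\cup\sigma$ belongs to $\Pi_1(m;\ell)$, so all integrals converge absolutely. Only $\sigma\in\Pi_{r-1}(m-1;\ell)$ contribute. By \eqref{A1} and \eqref{eq:model} the right hand side is at most $\beta_0m^\ell(\lambda(k!)^q)^n\,\bE S_{m-1,r-1}(Z)^\ell$, and we conclude by \eqref{eq:S}.
\end{proof}

\subsection{A Bennett-type bound}

\begin{theorem}[Application of the moment comparison]\label{tm:bennett}
For all $\gamma>0$ and $t\ge0$ we have $\bP(|F_m-\bE F_m|\ge t)\le2\beta_0\exp(2m-I_q(\gamma,t))$.
\end{theorem}

\begin{proof}
We may assume that $I:=I_q(\gamma,t)>2m$. Let $S(y):=(\lambda+y)^m-\lambda^m$ and define $z>0$ by $S(z)=t$. Then $I=\lambda\psi_q^*(z/\lambda)=\theta z-\lambda\psi_q(\theta)$ for some $\theta>0$. Put $s:=\theta S(z)/S'(z)$. Since $S$ has degree $m$ and non-negative coefficients, we have $zS'(z)\le mS(z)$. Hence $s\ge\theta z/m\ge I/m>2$.

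The function $\log S$ is concave on $(0,\infty)$, because $mS(y)/S'(y)=\lambda+y-\lambda^m(\lambda+y)^{1-m}$ is increasing. Its tangent at $z$ gives $(S(y)/t)^s\le e^{\theta(y-z)}$ for all $y\ge0$. By \eqref{eq:Z},
\[
\bE\big(S(|Z|)/t\big)^s\le2e^{-I}.
\]
Let $\ell$ be the largest even integer not exceeding $s$. Markov's inequality, Lemma \ref{lem:moments}(a), the bound $|S(Z)|\le S(|Z|)$ and Jensen's inequality give
\[
\bP(|F_m-\bE F_m|\ge t)\le\beta_0\,\bE\big(S(|Z|)/t\big)^\ell\le\beta_0(2e^{-I})^{\ell/s}\le2\beta_0e^{-I+2I/s}\le2\beta_0e^{2m-I}.\qedhere
\]
\end{proof}

\section{Concentration and anticoncentration via relative entropy}\label{sec:entropy}

In this section $q<1$. We set
\[
\kappa:=\frac{1-q}{2m+2},\qquad\alpha:=\frac{\kappa}{3(2m+3)},\qquad
D_f(\gamma,L):=\gamma^m\sup\{\Delta_f(\varphi)\colon\varphi\text{ is a tilt},\ \gamma\cH(\varphi)\le L\}.
\]
The supremum does not change if we require $\Lambda(\varphi\ne1)<\infty$. To see this, replace $\varphi$ by $1$ outside sets $\bX_n\uparrow\bX$ of finite measure and use dominated convergence. The next theorem identifies $D_f(\gamma,L)$ as the deviation which has probability $e^{-L}$.

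\begin{theorem}[Matching bounds]\label{tm:quantile}
There are $C$ and $L_0$, depending only on $m,q,\beta_0$, such that for all $\gamma>0$ and $L\ge L_0$, with $R:=CL^{-\alpha}T(\lambda,L)$,
\[
\bP\big(F_m-\bE F_m\ge D_f(\gamma,L)+R\big)\le e^{-L}\le\bP\big(F_m-\bE F_m\ge D_f(\gamma,L)-R\big).
\]
\end{theorem}

Both inequalities rest on the following proposition, in whose proof the condition $q<1$ enters.

\subsection{Stability under thinning}

\begin{proposition}\label{prop:thinning}
Let $\gamma>0$, $\rho\in[\frac12,1)$ and $h\ge1$. Under $\bP$, let $\eta'$ and $\eta''$ be independent with laws $P_{\rho\gamma}$ and $P_{(1-\rho)\gamma}$, and put $\eta=\eta'+\eta''$. Let $\bQ$ be a probability measure such that $\dint\bQ/\dint\bP$ is a function of $\eta$ and $H(\bQ|\bP)\le h$. Then
\[
\bQ\big(|\rho^{-m}F_m(\eta')-F_m(\eta)|>h^{-\kappa}T(\lambda,h)\big)\le Ch^{-\kappa}.
\]
\end{proposition}

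\begin{proof}
The claim concerns only the law of $(\eta',\eta'')$. We may thus assume that $\eta=\sum_i\delta_{X_i}$ and $\eta'=\sum_i\epsilon_i\delta_{X_i}$, where the $\epsilon_i$ are i.i.d.\ Bernoulli$(\rho)$ variables, independent of the $\sigma$-algebra $\cG$ generated by the points $X_i$ and their number. Conditional laws given $\cG$ are the same under $\bP$ and $\bQ$. Put
\[
M:=h^\kappa,\qquad K:=T(\lambda,h)/M,\qquad p:=\lceil Mh\rceil,\qquad a:=2-q.
\]
Note that $1<a\le2$ and $aq\le1$.

\emph{Step 1: an inequality of von Bahr--Esseen type.}
The function $\Psi(y):=\sqrt{1+y^2}-1$ is even and convex, with $|\Psi'|\le1$ and $\Psi''\le1$. It satisfies
\[
\tfrac13\min(y^2,|y|)\le\Psi(y)\le\min(y^2,|y|)\le|y|^a.
\]
Hence $\Psi(y+d)-\Psi(y)-\Psi'(y)d\le\min(d^2/2,2|d|)\le6\Psi(d)$. By induction and Fatou's lemma, the differences $d_i$ of a bounded martingale satisfy $\bE\Psi(\sum_id_i)\le6\sum_i\bE\Psi(d_i)$.

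We apply this conditionally on $\cG$ to $Y:=\rho^{-m}F_m(\eta')/K$. Since $\int|f|\,\dint\eta^{(m)}<\infty$ almost surely, $Y$ is a bounded function of $(\epsilon_i)$, and its conditional mean is $F_m(\eta)/K$. The differences of its Doob martingale are $d_i=\bE[(\epsilon_i-\rho)\partial_iY\mid\cG,\epsilon_1,\ldots,\epsilon_i]$, where $\partial_iY:=Y|_{\epsilon_i=1}-Y|_{\epsilon_i=0}$ does not depend on $\epsilon_i$. By convexity and $\bE|\epsilon_i-\rho|\le2(1-\rho)$,
\[
\bE[\Psi(d_i)\mid\cG]\le\bE\big[|\epsilon_i-\rho|\,\Psi(\partial_iY)\mid\cG\big]\le2\,\bE\big[(1-\epsilon_i)\Psi(\partial_iY)\mid\cG\big].
\]
On $\{\epsilon_i=0\}$ we have $\partial_iY=\rho^{-m}g(X_i)/K$, with $g$ as in Lemma \ref{lem:moments}(c). Therefore
\begin{equation}\label{eq:VW}
V:=\bE\big[\Psi(Y-F_m(\eta)/K)\mid\cG\big]\le12\,\bE[W\mid\cG],\qquad W:=\int\Psi(\rho^{-m}g/K)\,\dint\eta''.
\end{equation}

\emph{Step 2: moments of $W$ under $\bP$.}
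By Lemma \ref{lem:moments}(c) there is $\theta=C\widetilde T(\lambda,6p)$ such that $u:=\rho^{-m}g/\theta$ satisfies
\begin{equation}\label{eq:u}
\Big\|\gamma\int u^k\,\dint\Lambda\Big\|_n\le\lambda(k!)^q\qquad\text{for even $k\ge2$ and }kn\le6p.
\end{equation}
Put $\delta:=\theta/K$ and $w_j:=\gamma\int\Psi(\delta u)^j\,\dint\Lambda$. Given $\eta'$, the cumulants of $W$ are $(1-\rho)w_j$. By H\"older's inequality,
\[
\bE W^p\le\sum_\sigma\prod_{B\in\sigma}\|w_{|B|}\|_{p/|B|},
\]
where $\sigma$ runs over the partitions of $[p]$. From $\Psi(y)\le y^2$ and \eqref{eq:u} we get $\|w_1\|_p\le2\lambda\delta^2$.

For $2\le j\le p$ choose the even $k\ge2$ with $k\le aj<k+2$. Then $\Psi(\delta u)^j\le\delta^{aj}(u^k+u^{k+2})$ and $(k+2)\lceil p/j\rceil\le3j\cdot2p/j=6p$. Also $(k+2)!\le9j^2(2j)^{aj}$. Using \eqref{eq:u} and $aq\le1$ we obtain
\[
\|w_j\|_{p/j}\le2\lambda\delta^{aj}((k+2)!)^q\le18j^2(2j)^j\lambda\delta^{aj}\le\lambda(50\delta^a)^jj!.
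\]
These upper bounds are the cumulants of $2\lambda\delta^2+50\delta^aZ_{1,\lambda}$. Thus \eqref{eq:Z} gives
\[
\|W\|_p\le2\lambda\delta^2+150\,\delta^a\sqrt{p(\lambda+p)}.
\]
Let $b:=\sqrt{h(\lambda+h)}\ge h$. Since $p\le2Mh$, we have $\theta\le CM^{m-1}\widetilde T(\lambda,h)$, and so $\delta\le CM^m/b$. As $M^{2m+2}=h^{1-q}$, it follows that
\begin{equation}\label{eq:W}
\|W\|_p\le CM^{2m}h^{-1}+CM^{2m+1}b^{1-a}\le CM^{2m+1}h^{-(1-q)}=C/M.
\end{equation}

\emph{Step 3: change of measure.}
By \eqref{eq:VW}, \eqref{eq:W} and Markov's inequality, $\bP(V>C_1/M)\le e^{-p}$. Then \eqref{eq:event} gives $\bQ(V>C_1/M)\le(h+1)/p\le2/M$. On the event $\{V\le C_1/M\}\in\cG$, the conditional probability that $|Y-F_m(\eta)/K|>1$ is at most $C_1/(M\Psi(1))$. Adding the two bounds proves the proposition.
\end{proof}

\subsection{The anticoncentration bound}

\begin{lemma}\label{lem:tilt}
Let $\gamma,L>0$, write $T=T(\lambda,L)$, and let $\varphi$ be a tilt with $\gamma\cH(\varphi)\le L$.
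\begin{itemize}
\item[(a)] If $L\ge1$ and $\Lambda(\varphi\ne1)<\infty$, then $P_\gamma^\varphi\big(|F_m-\bE F_m-\gamma^m\Delta_f(\varphi)|>CL^{-\kappa}T\big)\le CL^{-\kappa}$.
\item[(b)] $\gamma^m|\Delta_f(\varphi)|\le CT$.
\item[(c)] $D_f(\gamma,L)-D_f(\gamma,sL)\le C(1-s)T$ for $0<s\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $\chi_0$ have law $P_\gamma^\varphi$, and let $\chi_j$ be the sum of $\chi_{j-1}$ and an independent copy of $\chi_{j-1}$. By \eqref{eq:girsanov}, Proposition \ref{prop:thinning} applies to the pair $(\chi_{j-1},\chi_j-\chi_{j-1})$ with intensity $2^j\gamma$, $\rho=\frac12$ and $h=2^jL$. Since $T$ is homogeneous of degree $m$, we get
\[
\big|2^{-(j-1)m}F_m(\chi_{j-1})-2^{-jm}F_m(\chi_j)\big|\le(2^jL)^{-\kappa}T
\]
outside an event of probability $C(2^jL)^{-\kappa}$. By the variance formula, $2^{-jm}F_m(\chi_j)$ converges in $L^2$ to its mean $\bE F_m+\gamma^m\Delta_f(\varphi)$. Summing over $j\ge1$ proves (a).

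(b) By approximation we may assume that $\Lambda(\varphi\neq1)<\infty$. The claim is unchanged if $\gamma$ and $L$ are multiplied by the same factor, so we may also assume that $L\ge1$ and that $CL^{-\kappa}<\frac12$ in (a). By Lemma \ref{lem:moments}(b), $P_\gamma(|F_m-\bE F_m|>C_1T)\le e^{-4L}$. By \eqref{eq:event} and \eqref{eq:girsanov} this event has $P_\gamma^\varphi$-probability at most $\frac12$. Hence some configuration lies neither in this event nor in the event of (a), and (b) follows.

(c) By convexity the tilts $\varphi_s:=1+s(\varphi-1)$, $s\in[0,1]$, satisfy $\gamma\cH(\varphi_s)\le sL$. The function $s\mapsto\gamma^m\Delta_f(\varphi_s)$ is a polynomial of degree at most $m$, and by (b) it is bounded by $CT$ on $[0,1]$. Its derivative is therefore bounded by $CT$ as well. It remains to take the supremum over $\varphi$.
\end{proof}

\begin{proof}[Proof of the second inequality of Theorem \ref{tm:quantile}]
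Let $\varepsilon:=C_1L^{-\kappa}$, where $C_1\ge1$ is the constant of Lemma \ref{lem:tilt}(a). For large $L$ we have $1/L\le\varepsilon<\frac12$. By Lemma \ref{lem:tilt}(c) there is a tilt $\varphi$ with
\[
\Lambda(\varphi\ne1)<\infty,\qquad\gamma\cH(\varphi)\le(1-2\varepsilon)L,\qquad\gamma^m\Delta_f(\varphi)\ge D_f(\gamma,L)-C_2\varepsilon T.
\]
By Lemma \ref{lem:tilt}(a) the event $A:=\{F_m-\bE F_m\ge D_f(\gamma,L)-(C_2+1)\varepsilon T\}$ satisfies $P_\gamma^\varphi(A)\ge1-\varepsilon$. Now \eqref{eq:event} gives
\[
-\log P_\gamma(A)\le\frac{(1-2\varepsilon)L+1}{1-\varepsilon}\le L.
\]
Since $\kappa\ge\alpha$, this is the required bound.
\end{proof}

\subsection{The concentration bound}

\begin{proof}[Proof of the first inequality of Theorem \ref{tm:quantile}]
Let $L$ be large and put
\[
T:=T(\lambda,L),\qquad\varepsilon:=L^{-\alpha},\qquad N:=\lfloor L^{2/3}\rfloor.
\]
Since $\varepsilon^{2m+3}=L^{-\kappa/3}$ and $\kappa\le\frac14$, we have
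\begin{equation}\label{eq:parameters}
(L/N)^{-\kappa}\le\varepsilon^{2m+3},\qquad\frac{L}{\varepsilon N^2}\le4\varepsilon^{2m+3}.
\end{equation}
Suppose that $t\ge0$ and that $A:=\{F_m-\bE F_m\ge t\}$ has probability at least $e^{-L}$. It suffices to prove that $t\le D_f(\gamma,L)+C\varepsilon T$. Lemma \ref{lem:moments}(b) with $p=L$ already gives $t\le CT$.

Let $\xi_1,\ldots,\xi_N$ be independent with law $\nu:=P_{\gamma/N}$. Put $\xi_I:=\sum_{i\in I}\xi_i$ for $I\subset[N]$, and take $\eta=\xi_{[N]}$. Under $\bQ:=\bP(\,\cdot\mid A)$ the $\xi_i$ are exchangeable. The $\bQ$-law of $(\xi_1,\ldots,\xi_k)$ has a density $G_k\le e^L$ with respect to $\nu^k$, and $G_k$ is a function of $\xi_{[k]}$. Denote the corresponding relative entropy by $H_k$, so that $H_0=0$ and $H_N\le L$.

\emph{Step 1: entropy increments.}
Put $a_k:=H_k-H_{k-1}$. For $z=(\xi_1,\ldots,\xi_k)$ with $G_k(z)>0$, let $\pi_z^{(j)}$ be the conditional $\bQ$-law of $(\xi_{k+1},\ldots,\xi_{k+j})$. It has the density $G_{k+j}(z,\cdot)/G_k(z)$, and all its marginals equal $\pi_z:=\pi_z^{(1)}$. The chain rule gives $\bE_\bQ H(\pi_z^{(j)}|\nu^j)=H_{k+j}-H_k$. Hence
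\begin{equation}\label{eq:chain}
\bE_\bQ H\big(\pi_z^{(j)}\big|\pi_z^{\otimes j}\big)=\bE_\bQ\big[H(\pi_z^{(j)}|\nu^j)-jH(\pi_z|\nu)\big]=\sum_{i=1}^j(a_{k+i}-a_{k+1}).
\end{equation}
The case $j=2$ shows that $0\le a_1\le\cdots\le a_N$. Consequently
\begin{equation}\label{eq:increments}
H_k\le\frac{kL}N,\qquad a_{k+1}\le\frac L{N-k}.
\end{equation}

\emph{Step 2: $m$ of the pieces suffice to detect $A$.}
Put $Y_I:=(N/|I|)^mF_m(\xi_I)$ for $I\neq\emptyset$. Let $k/2\le k'<k\le N$. By \eqref{eq:increments}, Proposition \ref{prop:thinning} applies with intensity $k\gamma/N$, $\rho=k'/k$ and $h=kL/N$. It gives
\[
\bQ\big(|Y_{[k']}-Y_{[k]}|>(kL/N)^{-\kappa}T\big)\le C(kL/N)^{-\kappa}.
\]
For $j\le m$ we use this along the sequence $j,2j,\ldots,2^ij,N$, where $2^ij<N\le2^{i+1}j$, and sum the geometric series. By \eqref{eq:parameters} and exchangeability,
\begin{equation}\label{eq:pieces}
\bQ\big(|Y_I-F_m(\eta)|>C\varepsilon T\big)\le C\varepsilon^{2m+3},\qquad\emptyset\ne I\subset[m].
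\end{equation}
Inclusion-exclusion, together with the identity $\sum_{I\subset[m]}(-1)^{m-|I|}|I|^m=m!$, shows that
\begin{equation}\label{eq:polar}
U:=N^m\int f\,\dint(\xi_1\otimes\cdots\otimes\xi_m)-\bE F_m=\frac1{m!}\sum_{\emptyset\ne I\subset[m]}(-1)^{m-|I|}|I|^m(Y_I-\bE F_m).
\end{equation}
The coefficients on the right sum to one, and $\bQ(A)=1$. By \eqref{eq:pieces} there is therefore a constant $C_1$ such that the set $\cB:=\{U<t-C_1\varepsilon T\}$ of $m$-tuples of configurations satisfies
\begin{equation}\label{eq:bad}
\bQ\big((\xi_1,\ldots,\xi_m)\in\cB\big)\le C\varepsilon^{2m+3}.
\end{equation}

\emph{Step 3: making the pieces independent.}
Let $n:=\lfloor\varepsilon N\rfloor$. For large $L$ we have $n\ge\varepsilon N/2$ and $n+m\le N/2$. By telescoping and \eqref{eq:increments},
\[
\sum_{k=0}^{n-1}(a_{k+m}-a_{k+1})\le\sum_{i=1}^{m-1}a_{n+i}\le\frac{2mL}N.
\]
In view of \eqref{eq:chain} and \eqref{eq:parameters} we can fix $k<n$ such that
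\[
\bE_\bQ H\big(\pi_z^{(m)}\big|\pi_z^{\otimes m}\big)\le\frac{2m^2L}{nN}\le C\varepsilon^{2m+3}.
\]
By exchangeability, $\bE_\bQ\pi_z^{(m)}(\cB)$ is the probability in \eqref{eq:bad}. Thus \eqref{eq:hellinger} gives $\bE_\bQ\pi_z^{\otimes m}(\cB)\le C_2\varepsilon^{2m+3}$. Moreover $N\bE_\bQ H(\pi_z|\nu)=Na_{k+1}\le(1+2\varepsilon)L$ by \eqref{eq:increments}. It follows that
\[
\bE_\bQ\Big[\frac{NH(\pi_z|\nu)}L+\frac{\pi_z^{\otimes m}(\cB)}{C_2\varepsilon^{2m+2}}\Big]\le1+3\varepsilon.
\]
Hence, for some $z$, the measure $\pi:=\pi_z$ satisfies
\[
NH(\pi|\nu)\le(1+3\varepsilon)L,\qquad\pi^{\otimes m}(\cB)\le C\varepsilon^{2m+2}.
\]

\emph{Step 4: passing to the mean.}
Let $G:=\dint\pi/\dint\nu$, $p:=L/(\varepsilon N)\ge1$ and $E:=\{G\le e^p\}$. Since $\bE_\pi(\log G)_+\le H(\pi|\nu)+1\le3L/N$, we have $\pi(E^c)\le3\varepsilon\le\frac12$. The measure $\bar\pi:=\pi(\,\cdot\mid E)$ has a density bounded by $2e^p$. As $G\log G\ge0$ on $E^c$, we have $H(\bar\pi|\nu)\le H(\pi|\nu)/\pi(E)-\log\pi(E)$. Using $N\le L$ we conclude that
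\begin{equation}\label{eq:pibar}
NH(\bar\pi|\nu)\le(1+C\varepsilon)L,\qquad\bar\pi^{\otimes m}(\cB)\le C\varepsilon^{2m+2}.
\end{equation}
Under $\nu^m$ each $Y_I$ in \eqref{eq:polar} has mean $\bE F_m$. Lemma \ref{lem:moments}(b), applied with the intensities $|I|\gamma/N$, therefore yields
\[
\|U\|_{L^2(\bar\pi^{\otimes m})}\le(2e^p)^{\frac m{2p}}\|U\|_{L^{2p}(\nu^m)}\le CN^mT(\lambda/N,p)=CT(\lambda,L/\varepsilon)\le C\varepsilon^{-m}T.
\]
By the Cauchy--Schwarz inequality, \eqref{eq:pibar} and $0\le t\le CT$,
\[
\int U\,\dint\bar\pi^{\otimes m}\ge(t-C_1\varepsilon T)\big(1-\bar\pi^{\otimes m}(\cB)\big)-C\varepsilon^{-m}T\sqrt{\bar\pi^{\otimes m}(\cB)}\ge t-C\varepsilon T.
\]
By Lemma \ref{lem:intensity} and \eqref{eq:pibar}, the intensity measure of $\bar\pi$ is $(\gamma/N)\varphi\Lambda$ for a tilt $\varphi$ with $\gamma\cH(\varphi)\le(1+C\varepsilon)L$. The definition of $U$ shows that $\int U\,\dint\bar\pi^{\otimes m}=\gamma^m\Delta_f(\varphi)$. With Lemma \ref{lem:tilt}(c) we arrive at
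\[
t\le D_f(\gamma,(1+C\varepsilon)L)+C\varepsilon T\le D_f(\gamma,L)+C\varepsilon T.\qedhere
\]
\end{proof}

\section{Summary and discussion of the results}\label{sec:summary}

We now drop the normalisation $\beta_2=1$ and collect the quantitative statements.

\begin{extended}[Main result]
Let $f$ have rank $r$ and satisfy \eqref{A1}. Put $c:=\frac{1-q}{12(m+1)(2m+3)}$.
\begin{itemize}
\item[(i)] For $q\in[0,1]$, $\gamma>0$ and $t\ge0$ we have $\bP(|F_m-\bE F_m|\ge t)\le2\beta_0e^{2m-I_q(\gamma,t)}$.
\item[(ii)] Let $q<1$. There are $C$ and $L_0$, depending only on $m,q,\beta_0$, such that for $\gamma>0$ and $L\ge L_0$,
\[
\bP\big(F_m-\bE F_m\ge D_f(\gamma,L)+R\big)\le e^{-L}\le\bP\big(F_m-\bE F_m\ge D_f(\gamma,L)-R\big),
\]
where $R=R(\gamma,L):=C\beta_2L^{-2c}L^{r/2}(\lambda+L)^{m-r/2}$.
\item[(iii)] Let $q<1$ and $D^*:=\max(D_f,D_{-f})$. There is $L_1$, independent of $\gamma$, such that for $\lambda\ge1$ and $L\ge L_1$,
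\[
\bP\big(|F_m-\bE F_m|\ge(1+L^{-c})D^*(\gamma,L)\big)\le e^{-L}\le\bP\big(|F_m-\bE F_m|\ge(1-L^{-c})D^*(\gamma,L)\big).
\]
\item[(iv)] Let $q<1$ and $f\ge0$. There is $\Phi_0$, independent of $\gamma$ and $t$, such that for $\lambda\ge1$ and $\Phi:=\gamma J(t/\gamma^m)\ge\Phi_0$,
\[
\exp(-\Phi-\Phi^{1-c})\le\bP(F_m-\bE F_m\ge t)\le\exp(-\Phi+\Phi^{1-c}).
\]
\end{itemize}
\end{extended}

Parts (i) and (ii) are Theorems \ref{tm:bennett} and \ref{tm:quantile}, because $2c=\alpha$. They are uniform over all kernels satisfying \eqref{A1}, whereas $L_1$ and $\Phi_0$ may depend on $f$ and $\Lambda$. Since $\beta_1$ can be enlarged, the condition $\lambda\ge1$ in (iii) and (iv) only requires $\gamma$ to be bounded away from zero. We have not optimised $c$ or the factor $e^{2m}$.

\begin{proof}[Proof of (iii)]
We claim that for some $c_1>0$, independent of $\lambda\ge1$ and $L\ge1$,
\begin{equation}\label{eq:Dlower}
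D^*(\gamma,L)\ge c_1\,\frac{T(\lambda,L)}{\log^m(e+L)}.
\end{equation}
Let $k\in\{r,m\}$. There is $w\colon\bX\to[0,1]$ with $\Lambda(w\neq0)<\infty$ and $\int f_kw^{\otimes k}\dint\Lambda^k\ne0$. Otherwise, by polarisation, $f_k$ would integrate to zero over all products of sets of finite measure, and so $f_k=0$. Put $s:=L/\lambda\le L$ and $y:=c_2\max(\sqrt s,s)/\log(e+L)$, where $c_2:=\min(1,\beta_1/\Lambda(w\ne0))$. For $0\le u\le y$ we have
\[
\gamma\cH(1+uw)\le\gamma\Lambda(w\ne0)\,y\log(1+y)\le\gamma\Lambda(w\neq0)\,c_2s\le L.
\]
By \eqref{eq:expansion} and the equivalence of norms on polynomials of degree at most $m$,
\[
D^*(\gamma,L)\ge\gamma^m\sup_{0\le u\le y}|\Delta_f(1+uw)|\ge c_3\gamma^my^k.
\]
We take $k=r$ if $s\le1$ and $k=m$ if $s>1$. Since $T(\lambda,L)\le(2\lambda)^m\max(s^{r/2},s^m)$, this proves \eqref{eq:Dlower}.

By \eqref{eq:Dlower} we have $R=o(L^{-c})D^*$ as $L\to\infty$, uniformly in $\lambda\ge1$. The second inequality of (iii) now follows from (ii) for $f$ or $-f$. For the first, apply (ii) to both $f$ and $-f$ at the level $L+1$, and use Lemma \ref{lem:tilt}(c) to return to the level $L$.
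\end{proof}

\begin{proof}[Proof of (iv)]
Write $D(L)=D_f(\gamma,L)$. For $f\ge0$ the numbers $\Delta_f(1+uw)$ above are non-negative, so \eqref{eq:Dlower} holds for $D$. In particular $J$ is finite. Replacing $\varphi$ by $\max(\varphi,1)$ shows that only tilts $1+w$ with $w\ge0$ matter. For these and for $s\ge1$ we have $\Delta_f(1+sw)\ge s\Delta_f(1+w)$ by \eqref{eq:expansion}. Also $\cH(1+sw)\le s^2\cH(1+w)$, because $\psi_0^*(u)/u^2$ is decreasing. Hence
\[
D(s^2L)\ge sD(L),\qquad s\ge1.
\]
By the definition of $J$, we have $D(L)\le t$ for $L<\Phi$ and $D(L)\ge t$ for $L>\Phi$. With $\delta:=\Phi^{-c}/7$ and $L_\pm:=(1+\delta)^{\pm3}\Phi$ it follows that
\[
(1+\delta)D(L_-)\le t,\qquad D(L_+)\ge(1+\delta)t.
\]
For large $\Phi$, \eqref{eq:Dlower} gives $R(\gamma,L_\pm)\le\delta D(L_\pm)/2$. Thus (ii) yields $e^{-L_+}\le\bP(F_m-\bE F_m\ge t)\le e^{-L_-}$. Finally $|L_\pm-\Phi|\le7\delta\Phi=\Phi^{1-c}$.
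\end{proof}

\subsection{Optimality of the bounds}

We prove the two remaining assertions of Theorem \ref{tm:main}.

\paragraph{The exponent $I_q$ is attained:}
Let $\bX=(0,\infty)$, let $\Lambda$ be $\beta_1$ times the law of $\zeta_q$, and let $f(x_1,\ldots,x_m)=\beta_2x_1\cdots x_m$. Then \eqref{A1} holds with equality for $\beta_0=1$. We may assume that $\beta_2=1$, so that $\bE F_m=\lambda^m$. Put $u:=(1+t/\lambda^m)^{1/m}-1$ and $I:=I_q(\gamma,t)=\lambda\psi_q^*(u)$. For $\varphi_\theta(x):=e^{\theta x}$ we compute
\begin{equation}\label{eq:exptilt}
\gamma\int x(\varphi_\theta-1)\,\dint\Lambda=\lambda\psi_q'(\theta),\qquad\gamma\cH(\varphi_\theta)=\lambda\big(\theta\psi_q'(\theta)-\psi_q(\theta)\big)=\lambda\psi_q^*(\psi_q'(\theta)).
\end{equation}

Let first $q<1$. The constraint $\gamma^m\Delta_f(\varphi)\ge t$ means that $\gamma\int x(\varphi-1)\dint\Lambda\ge\lambda u$. Young's inequality
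\begin{equation}\label{eq:young}
\theta x(\varphi-1)\le(\varphi\log\varphi-\varphi+1)+(e^{\theta x}-1-\theta x)
\end{equation}
shows that $\gamma J(t/\gamma^m)\ge I$. The tilts $\min(\varphi_\theta,n)$, with $n$ large and $\psi_q'(\theta)\downarrow u$, give the reverse inequality. So the claim follows from (iv).

Let now $q=1$. Fix $\varepsilon>0$, put $v:=(1+\varepsilon)u$, and choose $\theta$ with $\psi_1'(\theta)=v$, that is, $(1-\theta)^{-2}=1+v$. By \eqref{eq:exptilt} we have $\gamma\cH(\varphi_\theta)\le(1+\varepsilon)^2I$. Put
\[
\mu_1:=\gamma\int x\varphi_\theta\,\dint\Lambda=\lambda(1+v),\qquad\mu_2:=\gamma\int x^2\varphi_\theta\,\dint\Lambda=2\lambda(1+v)^{3/2}.
\]
Under $P_\gamma^{\varphi_\theta}$ the variable $F_m-\lambda^m$ has mean $\mu_1^m-\lambda^m\ge\max((1+\varepsilon)t,\lambda v\mu_1^{m-1})$ and variance $\sum_{k=1}^mk!\binom mk^2\mu_1^{2m-2k}\mu_2^k$. Since $I\le\lambda\min(v^2,v)$ and $\lambda\ge1$,
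\[
\frac{\mu_2}{\mu_1^2}\le\frac{\mu_2}{(\lambda v)^2}\le\frac6{\lambda\min(v^2,\sqrt v)}\le\frac6{\min(I,\sqrt I)}.
\]
Chebyshev's inequality thus gives $P_\gamma^{\varphi_\theta}(F_m-\lambda^m\ge t)\to1$ as $I\to\infty$. By \eqref{eq:event}, $-\log\bP(F_m-\bE F_m\ge t)\le(1+\varepsilon)^2(1+o(1))I$. Together with (i) this completes the proof of Theorem \ref{tm:main}(a).

\paragraph{Failure of the variational formula for $q=1$ and $m\ge2$:}
Let $\bX$ be countable. For each $k\ge1$ let it contain $3^{mk^2-k}$ points of type $k$, each of mass $\omega_k:=3^{-k^2}$. Put $f(x,\ldots,x):=k^m$ if $x$ has type $k$, and $f:=0$ off the diagonal. Then $\int f\,\dint\Lambda^m=\sum_kk^m3^{-k}<\infty$.

The integral $\cI(\sigma)$ factorises over the classes of rows that are connected through blocks of $\sigma$. A class with $n$ elements and $b$ blocks has $b\ge m$, and it contributes
\[
\sum_{k\ge1}3^{-k}\omega_k^{b-m}k^n\le\sum_{k\ge1}e^{-kb/m}k^n\le2\,n!\,(2m/b)^n\le2(2m)^n\prod_B|B|!.
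\]
Here we used $k^n\le n!(2m/b)^ne^{kb/(2m)}$ and the multinomial bound $n!\le b^n\prod_B|B|!$, where $B$ runs over the blocks of the class. So \eqref{A1} holds with $q=1$, $\beta_0=1$, $\beta_1=2$ and $\beta_2=(2m)^m$.

For $\gamma\ge1$, the probability that some point of type $k$ has multiplicity at least $m$ in $\eta$ is at least a constant times $3^{-k}$. On this event $F_m\ge k^m$. Hence
\[
-\log\bP(F_m-\bE F_m\ge t)=O(t^{1/m}),\qquad t\ge\gamma^m\ge1.
\]
On the other hand, let $\cH(\varphi)\le s$ with $s$ large. For $x$ of type $k=k(x)$ put $y_x:=\varphi(x)\omega_k$, and let $s_x$ be the contribution of $x$ to $\cH(\varphi)$. If $\varphi(x)>e^2$, then $s_x\ge\frac12y_x\log\varphi(x)\ge y_x$. We split $\int f\varphi^{\otimes m}\dint\Lambda^m=\sum_x(ky_x)^m$ into three parts.
\begin{itemize}
\item The points with $\varphi(x)\le e^2$ contribute $O(1)$.
\item If $e^2<\varphi(x)\le\omega_k^{-1/2}$, then $(ky_x)^m\le k^m\omega_k^{1/2}y_x=O(s_x)$. These points contribute $O(s)$.
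\item The remaining points satisfy $k^2y_x\le4s_x$ and $y_x\log y_x\le2s$. Hence $\sum ky_x\le4s$ and $\sup(ky_x)^2=O(s^2/\log s)$ over these points, and they contribute $o(s^m)$.
\end{itemize}
Therefore $J(u)/u^{1/m}\to\infty$ as $u\to\infty$. The ratio of the two sides in Theorem \ref{tm:main}(b) thus tends to zero as $t/\gamma^m\to\infty$, uniformly in $\gamma\ge1$.

\paragraph{Failure for $q=1$ and $m=1$:}
Choose positive integers $u_k$ such that $u_{k+1}\ge kt_k$, where $t_k:=u_ke^{ku_k+1}$. Let $\bX=\{u_1,u_2,\ldots\}$, $\Lambda(\{x\})=e^{-x}$, $f(x)=x$ and $\gamma=1$. Since $\int f^j\dint\Lambda\le2^{j+1}j!$, assumption \eqref{A1} holds with $q=1$. Adding mass $t/u_k$ at $u_k$ costs at most $(t/u_k)\log(1+te^{u_k}/u_k)$, which tends to $t$ as $k\to\infty$. So $J(t)\le t$, while $J(t)\to\infty$ by \eqref{eq:young}. However, $\Lambda(\bX)\le1$, and the Chernoff bound for Poisson variables gives
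\[
\bP(F_1\ge t_k)\le\Lambda(\{x>u_k\})+\bP(\eta(\bX)\ge t_k/u_k)\le2e^{-u_{k+1}}+(eu_k/t_k)^{t_k/u_k}\le3e^{-kt_k}.
\]
The ratio now tends to infinity along $(t_k)$. This completes the proof of Theorem \ref{tm:main}.

\subsection{The rate in the Gaussian range and in the far tail}

For $f\ge0$ define
\[
\varrho(f):=\sup\Big\{\int f\,w^{\otimes m}\,\dint\Lambda^m\colon w\ge0\text{ bounded},\ \int w\,\dint\Lambda=1\Big\}.
\]

\begin{corollary}\label{cor:constants}
Let $f$ and $\Lambda$ be fixed and satisfy \eqref{A1}.
\begin{itemize}
\item[(a)] If $q=0$ and $f\ge0$, then $0<\varrho(f)<\infty$ and, as $t/\gamma^m\to\infty$ with $\lambda\ge1$,
\[
-\log\bP(F_m-\bE F_m\ge t)\sim\frac1m\Big(\frac t{\varrho(f)}\Big)^{\frac1m}\log\frac t{\gamma^m}.
\]
\item[(b)] If $q\in[0,1]$ and $f_1\ne0$, then, as $t/\gamma^{m-1/2}\to\infty$ and $t/\gamma^m\to0$,
\[
-\log\bP(F_m-\bE F_m\ge t)\sim\frac{t^2}{2\gamma^{2m-1}\|f_1\|^2_{L^2(\Lambda)}}.
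\]
\end{itemize}
\end{corollary}

\begin{proof}
Applying \eqref{A1} to the partition whose blocks are $k$ full columns and singletons gives
\begin{equation}\label{eq:fk}
\int f_k^\ell\,\dint\Lambda^k\le\binom mk^\ell\beta_0\beta_2^\ell\beta_1^{k+(m-k)\ell}(\ell!)^{qk},\qquad\ell\text{ even}.
\end{equation}

(a) For $q=0$ this shows that all $f_k$ are essentially bounded, and so $0<\varrho(f)<\infty$. By (iv) it suffices to prove that $D_f(1,s)\sim\varrho(f)(s/\log s)^m$ as $s\to\infty$, since this inverts to $J(u)\sim\frac1m(u/\varrho(f))^{1/m}\log u$.

Let $\cH(\varphi)\le s$, $K:=s/\log^2s$ and $w:=\varphi\mathbf 1\{\varphi>K\}$. Then $\varphi\le K+w$ and $\int w\,\dint\Lambda\le n:=s/(\log K-1)$. We have $n\sim s/\log s$ and $K=o(n)$. Hence
\[
\Delta_f(\varphi)\le K^m\int f\,\dint\Lambda^m+\sum_{k=1}^{m-1}K^{m-k}\|f_k\|_\infty n^k+\varrho(f)n^m=(\varrho(f)+o(1))n^m.
\]
Conversely, let $w$ be a bounded probability density. Then $\Delta_f(1+nw)\ge n^m\int fw^{\otimes m}\dint\Lambda^m$ and $\cH(1+nw)\le n\log(1+n\|w\|_\infty)\sim n\log n$ as $n\to\infty$. This gives the lower bound.

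(b) Put $u:=t/\gamma^m\to0$, $L:=\gamma u^2\to\infty$ and $G:=\gamma^{m-1}\int f_1\,\dint(\eta-\gamma\Lambda)$. By \eqref{eq:fk}, for each fixed $\theta\in\bR$,
\[
L^{-1}\log\bE e^{\theta LG/t}=u^{-2}\int(e^{\theta uf_1}-1-\theta uf_1)\,\dint\Lambda\longrightarrow\tfrac12\theta^2\|f_1\|_{L^2(\Lambda)}^2.
\]
The G\"artner--Ellis theorem gives $-\log\bP(G\ge xt)\sim Lx^2/(2\|f_1\|^2_{L^2(\Lambda)})$ for every $x>0$. This proves the claim for $m=1$. For $m\ge2$, the remainder $G':=F_m-\bE F_m-G$ is the sum of the chaos components of order at least two. By the moment formula for multiple integrals \cite[Theorem 12.7]{LP}, its $\ell$-th moment is the sum in \eqref{eq:diagram} restricted to $\Pi_2(m;\ell)$. So \eqref{eq:model} and \eqref{eq:S} give $\|G'\|_{KL}=O(L\gamma^{m-1})=o(t)$ for each fixed $K$. Thus $\bP(|G'|>\varepsilon t)\le e^{-KL}$ eventually, for all $\varepsilon,K>0$, and (b) follows.
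\end{proof}

\subsection{Comparison with known results}

We first deduce \eqref{eq:BG} from (i). Since $\psi_q\le\psi_1$, we have $\psi_q^*(u)\ge\min(u^2,u)/6$. For $q<1$, the inequality $y^j/j!\le e^y$ with $y=(2\theta)^{1/(1-q)}$ gives $\psi_q(\theta)\le\frac12e^y$. Choosing $y=\log(u/2)$ we find $\psi_q^*(u)\ge\frac u4\log^{1-q}(u/2)$ for $u\ge2e$. Hence, with an absolute constant $c_0>0$,
\[
\psi_q^*(u)\ge c_0\,u\min\big(\log(1+u),\log^{1-q}(1+u)\big),\qquad u>0,\ q\in[0,1].
\]
Let $u=(1+v)^{1/m}-1$, with $v$ as in \eqref{eq:BG}. Then $\log(1+u)=\frac1m\log(1+v)$ and $u\ge\frac1{2m}\min(v,v^{1/m})$. Therefore
\[
I_q(\gamma,t)\ge\frac{c_0}{4m^2}\,\lambda\min\big(v^2,\ v^{\frac1m}(1+\log_+v)^{1-q}\big).
\]
Finally, $\min(1,Be^{-I})\le2\exp(-I\log2/\log B)$ for $B\ge2$. So \eqref{eq:BG} holds for all $\gamma>0$, with no condition on $f_1$, and with $c$ equal to an absolute constant divided by $m^2(m+\log\beta_0)$.

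For $q=0$, \cite{BG} gives upper and lower bounds of order $t^{1/m}\log(t/\gamma^m)$ with different constants, and the lower bound requires $f$ to be bounded from below on a product set. Corollary \ref{cor:constants}(a) finds the constant and removes this requirement. For $q=1$ the exponent $I_1(\gamma,t)=((\lambda^m+t/\beta_2)^{1/(2m)}-\lambda^{1/2})^2$ has the shape that Bachmann and Reitzner \cite{BR} obtained for local $U$-statistics. For fixed kernels, Corollary \ref{cor:constants}(b) extends the Gaussian tail asymptotics of \cite{ST} from $o(\gamma^{1/(4m-2)})$ to $o(\gamma^{1/2})$ standard deviations. The inequalities of \cite{AK,ST} use finer information on the kernel than the parameters of \eqref{A1}. They can be stronger than (i) and (ii) when the kernel varies with $\gamma$.

\section{Application to the Poisson hyperplane process}\label{sec:hyperplanes}

Let $W\subset\bR^d$ be a convex body with interior points, and let $\Lambda$ be a motion invariant, locally finite, non-zero measure on hyperplanes, restricted to those meeting $W$. For $1\le m\le d$ and $0\le i\le d-m$ let $F_{m,i}$ be the $U$-statistic with kernel
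\[
f(H_1,\ldots,H_m)=\frac1{m!}V_i(H_1\cap\cdots\cap H_m\cap W)\,\mathbf 1\{\dim(H_1\cap\cdots\cap H_m)=d-m\},
\]
where $V_i$ is the $i$-th intrinsic volume. These functionals were studied in \cite[Section 7]{BG}. Their far tail is determined by the largest section of $W$.

\begin{theorem}
Let $v^*:=\sup_EV_i(E\cap W)$, where $E$ runs over the $(d-m)$-dimensional flats. As $t/\gamma^m\to\infty$ with $\gamma\ge1$,
\[
-\log\bP(F_{m,i}-\bE F_{m,i}\ge t)\sim\frac1m\Big(\frac{m!\,t}{v^*}\Big)^{\frac1m}\log\frac t{\gamma^m}.
\]
\end{theorem}

\begin{proof}
Since $\Lambda$ is finite and $0\le f\le v^*/m!$, assumption \eqref{A1} holds with $q=0$ and $\beta_1=\max(1,\Lambda(\bX))$. By Corollary \ref{cor:constants}(a) it remains to show that $\varrho(f)\ge v^*/m!$.

Contracting towards an interior point of $W$ shows that the supremum $v^*$ may be restricted to flats $E$ meeting the interior of $W$. Fix such a flat, and let $\mu$ be the uniform distribution on the hyperplanes containing it. For $\mu^m$-almost every tuple the normal vectors are linearly independent and the intersection is $E$. At such a tuple $f$ is continuous and equals $V_i(E\cap W)/m!$. Now $\mu$ is a weak limit of probability measures $w_n\Lambda$ with bounded densities. Hence $\int fw_n^{\otimes m}\dint\Lambda^m\to V_i(E\cap W)/m!$, which proves the claim.
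\end{proof}

\end{document}
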